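\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\wW}{\widetilde W}
\newcommand{\wK}{\widetilde K}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\plog}{\operatorname{polylog}(N)}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\enspace}

\title{Stability of the Bayer--Diaconis Cutoff\\ under Markovian Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the Markovian riffle shuffle of $N$ cards, the shuffler changes hands with probability $p$ after dropping each card. The case $p=\frac12$ is the Gilbert--Shannon--Reeds shuffle, which has cutoff at $\frac32\log_2N$. For the clumpy and dealer shuffles $p\ne\frac12$, the best published upper bound is $O(\log^4N)$. We prove that for $p$ near $\frac12$ the total variation mixing time is $\big(\frac32+O(|1-2p|)+o(1)\big)\log_2N$. Hence the Bayer--Diaconis cutoff persists whenever $p=p_N$ tends to $\frac12$, however slowly. The error term has the right order for clumpy shuffles: clumping raises the leading constant by an amount proportional to $1-2p$.
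\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A riffle shuffle of $N$ cards is described by a \emph{pattern} $\beta\in\{0,1\}^N$. One cuts off as many cards as $\beta$ has zeros, and merges the two piles so that the $i$-th card of the new deck comes from the top pile exactly when $\beta_i=0$. In the \emph{Markovian riffle shuffle} with parameter $p\in(0,1)$, the first bit is uniform and each later bit differs from its predecessor with probability $p$. For $p<\frac12$ the cards fall in clumps. For $p>\frac12$ they tend to alternate, as they do for a casino dealer.

At $p=\frac12$ this is the Gilbert--Shannon--Reeds (GSR) shuffle. Sharpening work of Aldous \cite{Ald83}, Bayer and Diaconis \cite{BD92} found its cutoff at $\frac32\log_2N$. The effect of an imperfect \emph{cut} is now well understood. Following Lalley \cite{Lal00}, Sellke \cite{Sel22} proved cutoff for biased cuts, and Sellke, Shi and Wang \cite{SSW25} treated general cut distributions. All of these results assume that the \emph{interleaving} is uniform given the cut. Under this assumption the deck is exactly uniform apart from cards that have never been separated, and the proofs start from that fact.

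Removing the assumption is described in \cite{SSW25} as the main remaining challenge, with the clumpy shuffle as a natural test case; see also \cite{Dia03,DF23}. Jonasson and Morris \cite{JM15} proved that the Markovian shuffle mixes in $O(\log^4N)$ steps for each fixed $p$. Jiang \cite{Jia26} compares several sticky riffles and recovers the GSR cutoff under sufficiently small perturbations, but for fixed $p$ the best bound listed there is still that of \cite{JM15}. For the related Thorp shuffle, the order $\log N$ was recently obtained when $N$ is a power of two \cite{Ope26}.

\subsection{Main Result}

Let $d_N(K)$ be the total variation distance from uniform after $K$ Markovian shuffles. Define
\[
\rho=1-2p,\qquad \alpha=\log_2\frac1{1-p},\qquad \underline C_p=1+\frac1{2\alpha}=\frac32+\frac{\rho}{2\log 2}+O(\rho^2).
\]
Thus $\rho$ is the correlation between consecutive bits.

\begin{theorem}\label{thm:main}
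There are absolute constants $C_*$ and $\rho_0>0$ such that for every $\varepsilon\in(0,1)$, uniformly over $|\rho|\le\rho_0$,
\begin{align}
\lim_{N\to\infty}d_N\big(\lfloor(\underline C_p-\varepsilon)\log_2N\rfloor\big)&=1,\label{eq:LB}\\
\lim_{N\to\infty}d_N\big(\lceil(\tfrac32+C_*|\rho|+\varepsilon)\log_2N\rceil\big)&=0.\label{eq:UB}
\end{align}
\end{theorem}

\begin{corollary}
If $p=p_N\to\frac12$, the Markovian shuffle has cutoff at $\frac32\log_2N$. If $0<\rho\le\rho_0$ is fixed, then for any fixed accuracy all limit points of $t_{\rm mix}/\log_2N$ lie in $[\frac32+\frac\rho2,\frac32+C_*\rho]$.
\end{corollary}

\begin{proof}
The first claim follows from the uniformity in Theorem~\ref{thm:main}. For the second, $\alpha=1-\log_2(1+\rho)\le1-\rho$, so $\underline C_p\ge\frac32+\frac\rho2$.
\end{proof}

The theorem cannot be proved by comparing with GSR one shuffle at a time. Once $|\rho|\gg N^{-1/2}$, the number of runs in a single pattern already distinguishes the two models. We also point out what is not proved. For fixed $p\ne\frac12$ our bounds differ by $O(|\rho|)\log N$, so cutoff at fixed $p$ remains open. We conjecture that $\underline C_p$ is the cutoff constant for $p$ slightly below $\frac12$.

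Section~\ref{sec:approach} reduces \eqref{eq:UB} to an estimate for boundedly many cards, which is proved in Sections~\ref{sec:insert} and~\ref{sec:marg}. Section~\ref{sec:LB} proves \eqref{eq:LB}. Several ideas come from elsewhere. Conditioning on the trajectories of other cards was used for the Thorp shuffle in \cite{MRS09}. Removing a few cards and putting them back is a form of the cavity method \cite{Tal11}, and the reinserted cards behave like directed polymers in weak disorder \cite{Bol89}. The use of random shifts to average out a signal comes from \cite{Sel22}. Our induction on scales is modeled on proofs of local laws for random matrices \cite{EY17}.

\section{Preliminaries}

Inverting a permutation does not change its distance from uniform, so we work with \emph{inverse} shuffles throughout. In one step the card in position $i$ receives the bit $\beta_i$, and the cards with bit $0$ move to the top, keeping their order. The \emph{label} of a card is its initial position. With $\sigma_i=(-1)^{\beta_i}$, a pattern of length $n$ has probability
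\begin{equation}\label{eq:law}
2^{-n}\prod_{i=1}^{n-1}(1+\rho\sigma_i\sigma_{i+1}).
\end{equation}

\subsection{Intuition Based on Two Cards}

This subsection is not used in the proofs. Put $L=\log_2N$. Follow two cards that are adjacent at the end backwards in time. Their distance is a branching process with mean two, which stays equal to one with probability $1-p$ at each step. After $L+r$ steps, about $N(1-p)^r$ adjacent pairs have never been separated. This is visible against noise of size $\sqrt N$ until $r=L/(2\alpha)$, which explains $\underline C_p$.

For the upper bound, reveal the bits of all but two cards during $t$ steps. Each hidden card has about $1/\eta=2^t/N$ routes to a given place, with fluctuating weights. By square-root cancellation, exchanging the two cards changes the likelihood by a relative amount $\eta^{1/2}$. This implies mixing only when $N\eta\ll1$, that is, after $2L$ steps.

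However, the error depends on the final positions like white noise. If we hide $B$ consecutive cards, the last step shifts each of them by an unknown amount of order $\sqrt B$. The squared error should then fall from $\eta$ to $\eta/\sqrt B$, and taking $B$ near $N$ gives $\frac32L$. The difficulty is that the arrangement of the hidden cards might reveal the shifts. We rule this out by induction on $B$.

\subsection{Notation}

A quantity is \emph{negligible} if it is $O(N^{-C})$ for every $C$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. All such estimates are uniform, so polynomial union bounds are free. Constants $c,C$ may depend on fixed parameters, but not on $N$ or $p$. We always take $\rho_0$ small.

Two copies of the bit chain can be coupled to meet after a geometric time. Azuma's inequality therefore shows that if changing bit $i$ changes $F(\beta)$ by at most $c_i$, then
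\begin{equation}\label{eq:azuma}
|F-\E F|\le\Big(\sum_ic_i^2\Big)^{1/2}\log N\qquad\text{w.o.p.}
\end{equation}
Call a pattern \emph{typical} if every interval $J$ contains $|J|/2+O(\sqrt{|J|}\log N)$ zeros, and $(1-p)|J|/2+O(\sqrt{|J|}\log N)$ occurrences of each of $00$ and $11$. Patterns are typical w.o.p., and their runs then have length $O(\log^2N)$.

In Sections~\ref{sec:approach}--\ref{sec:marg} we fix $\kappa\in(0,\frac1{100}]$ and set
\[
t=\lceil(\tfrac32+\kappa)L\rceil,\qquad\eta=N/2^t\le N^{-1/2-\kappa},\qquad\gamma=\kappa/C_0,\qquad\Gamma=N^\gamma.
\]
We assume $|\rho|\le\gamma/100$. We write $X\lesssim Y$ if $X\le\Gamma^{O(1)}Y$ for large $N$. In this notation and in $\Gamma^{O(R)}$, the constant in the exponent is \emph{absolute}. Finitely many such constants occur, and we choose the absolute constant $C_0$ so that each $\Gamma^{O(1)}$ is at most $N^{\kappa/100}$. Any fixed power of $\log N$ is eventually less than $\Gamma$.

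\section{Upper Bound Approach}\label{sec:approach}

We perform $t+1$ steps. The \emph{string} of a card is the list of its first $t$ bits, and its \emph{rank} is its position after $t$ steps. Its \emph{final position} is its position one step later.

\subsection{High-Level Approach}

For a power of two $B\le N$, cut $[N]$ into intervals of length $B$, merging an incomplete last interval into its predecessor. These \emph{$B$-blocks} are nested as $B$ varies. The \emph{data} of a block are the first bit, last bit, number of zeros and number of runs of the last pattern within it. Let $\cD_B$ record the data of all $B$-blocks.

Let $W$ be a union of $B$-blocks, and call a card \emph{hidden} if its rank lies in $W$. The set $\wW$ of final positions of the hidden cards is determined by $\cD_B$. Let $\cF_{B,W}$ be generated by $\cD_B$, the last pattern outside $W$, and the strings and ranks of all cards that are not hidden. This $\sigma$-field grows when $B$ decreases or $W$ shrinks, and it determines the final deck outside $\wW$. Let $f_{B,W}$ be the conditional density of the arrangement on $\wW$. Densities and norms of functions of arrangements refer to the uniform probability measure. We call $W$ a \emph{$B$-window} if it consists of a bounded number of $B$-blocks.

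A \emph{$j$-swap} is a sequence $\tau=(\tau_1,\dots,\tau_j)$ of disjoint transpositions of final positions. We write $|\tau|=j$ and $\nabla_\tau=\prod_i(1-\tau_i)$. For a function $h$ of arrangements, let $m_\tau(h)$ be the conditional expectation of $\nabla_\tau h$, under the uniform measure, given the $2j$ labels moved by $\tau$. For $h\ge0$, let $\bar h$ be the average of $h$ over the group generated by $\tau$, and put
\[
\iota_\tau(h)=\int\frac{(\nabla_\tau h)^2}{\bar h}\qquad(0/0=0).
\]
This functional is convex and homogeneous. Since $|\nabla_\tau h|\le2^j\bar h$, it is Lipschitz in $L^1$ and is at most $2^j\|\nabla_\tau h\|_1$. If $\frac12\le h\le\frac32$, it is comparable to $\|\nabla_\tau h\|_2^2$.

Suppose $b\le B$. By convexity, $\iota_\tau$ increases on average when we also reveal $\cD_b$ and everything outside the $b$-blocks that $\tau$ touches. Hence
\begin{equation}\label{eq:reduce}
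\E\sum_{|\tau|=j}\iota_\tau(f_{B,W})\le\sum_{W_0}\E\sum_{|\tau|=j}\iota_\tau(f_{b,W_0}).
\end{equation}
Here $W_0\subseteq W$ ranges over unions of at most $2j$ of the $b$-blocks, and $\tau$ always ranges over swaps in the relevant set of final positions. The same inequality holds with $W=[N]$ and the unconditional density of the final deck on the left.

The next proposition is our only input about the first $t$ steps. Put
\[
\varepsilon_B=\eta\sqrt B+B/N,
\]
and note that $\varepsilon_B\le2N^{-\kappa}$ when $B\le N^{1-\kappa}$.

\begin{proposition}\label{prop:marg}
Fix $j\ge1$. Let $\Gamma\le B\le N^{1-\kappa}$, let $W$ be a $B$-window, and write $f=f_{B,W}$.
\begin{enumerate}
\item[(a)] W.o.p., $\sum_{|\tau|=j}\|m_\tau(f)\|_\infty^2\le(\Gamma^{O(1)}B\varepsilon_B)^j$.
\item[(b)] If $B\ge N^{9/10}$, then w.o.p.\ $\sum_{|\tau|=1}\|m_\tau(f)\|_2^2\lesssim B(\eta\sqrt B+BN^{-11/10})$.
\item[(c)] $\E\sum_{|\tau|=j}\|\nabla_\tau f\|_1\le(|W|^2N^{-1/5})^j$.
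\end{enumerate}
\end{proposition}

Parts (a) and (b) concern only $2j$ cards at a time. To recover the whole window we use a Taylor expansion on the symmetric group.

\begin{lemma}\label{lem:taylor}
Fix $J\ge1$, and let $h$ be a function of the arrangements on a set $V$ of at least $4J$ positions. For $0\le|\tau|<J$,
\begin{equation}\label{eq:poinc}
\|\nabla_\tau h\|_2^2\le\|m_\tau(h)\|_2^2+\frac C{|V|}\sum_{\tau'}\|\nabla_{\tau'}\nabla_\tau h\|_2^2,
\end{equation}
where $\tau'$ ranges over transpositions disjoint from $\tau$. Moreover
\begin{equation}\label{eq:taylor}
h=\int h+\sum_{j=1}^{J-1}\cT_j\big((m_\tau(h))_{|\tau|=j}\big)+\cT_J\big((\nabla_\tau h)_{|\tau|=J}\big)
\end{equation}
for linear maps $\cT_j$ satisfying
\[
\|\cT_j(k)\|_r^2\le\frac{C_r}{|V|^j}\sum_\tau\|k_\tau\|_r^2\quad(2\le r<\infty),\qquad
\|\cT_j(k)\|_r\le C\sum_\tau\|k_\tau\|_r\quad(1\le r\le\infty).
\]
\end{lemma}

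Let $M$ be the power of two in $[\Gamma,2\Gamma)$. The \emph{scales} are those of $M,M^2,M^3,\dots$ that are at most $N^{1-\kappa}$. There are at most $1/\gamma$ of them.

\begin{proposition}\label{prop:window}
Let $B$ be a scale, $W$ a $B$-window, and $f=f_{B,W}$.
\begin{enumerate}
\item[(A)] $\E\|(|f-1|-N^{-\kappa/4})_+\|_1$ is negligible.
\item[(B)] For each fixed $j\geq1$ and large $N$, $\E\sum_{|\tau|=j}\iota_\tau(f)\le(BN^{-\kappa/2})^j$.
\item[(C)] At the largest scale, $\E\sum_{|\tau|=1}\iota_\tau(f)\lesssim B(\eta\sqrt B+BN^{-11/10}+\varepsilon_B^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \eqref{eq:UB}]
Let $F$ be the density of the final deck. Then $d_N(t+1)^2\le\|\sqrt F-1\|_2^2\le2\Var(\sqrt F)$. Apply \eqref{eq:poinc} to $\sqrt F$ with $\tau$ empty, and use $(\sqrt a-\sqrt b)^2\le(a-b)^2/(a+b)$. This bounds the variance by $CN^{-1}\sum_{|\tau|=1}\iota_\tau(F)$. Now let $B$ be the largest scale, so that $N/B\lesssim N^\kappa$. By \eqref{eq:reduce} and (C),
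\[
d_N(t+1)^2\lesssim\frac1N\Big(\frac NB\Big)^2B\big(\eta\sqrt B+BN^{-11/10}+\varepsilon_B^2\big)\lesssim N^{-\kappa/2}.
\]
Thus $d_N(t+1)\le N^{-\kappa/5}$ whenever $|\rho|\le\kappa/C_*$, where $C_*=100C_0$.

Since $d_N$ is nonincreasing, we may assume $\varepsilon\le\frac1{200}$. Choose $\rho_0\le1/(200C_*)$, and let $\kappa$ be the least positive multiple of $\varepsilon/2$ that is at least $C_*|\rho|$. Only finitely many values of $\kappa$ arise, so the convergence is uniform.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:taylor} and Proposition~\ref{prop:window}}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
We use the card-by-card martingale of \cite{Mau79}. List $V$ as $v_1,v_2,\dots$. Let $E_i$ denote conditional expectation given the labels at $v_1,\dots,v_i$, and put $\Delta_i=E_i-E_{i-1}$. Exchanging $v_i$ with a uniform $v_l$, $l\ge i$, makes the label at $v_i$ uniform among those still available. Hence $\Delta_ih=\Delta_i\operatorname{avg}_{l\ge i}\nabla_{(v_iv_l)}h$, where the term $l=i$ is zero.

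Define $\cT_1(k)$ as the average, over all listings, of $\sum_i\Delta_i\operatorname{avg}_{l\ge i}k_{(v_iv_l)}$. Then $h-\int h=\cT_1((\nabla_\tau h)_\tau)$. The second norm bound for $\cT_1$ follows from the triangle inequality. For the first, Burkholder's inequality \cite{Bur73} gives $\|\sum_iX_i\|_r^2\le C_r\sum_i\|X_i\|_r^2$ for martingale differences $X_i$, and each pair $(v_i,v_l)$ with $l>i$ is uniformly distributed.

Now apply this construction to $\nabla_\tau h$, conditionally on the labels moved by $\tau$. The conditional mean is $m_\tau(h)$, so the case $r=2$ gives \eqref{eq:poinc}. Iterating gives \eqref{eq:taylor}. The conditional norm bounds integrate by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We induct on the scale. At each scale we first prove the weaker statements
\begin{equation}\label{eq:weak}
\E\|(|f-1|-\tfrac12)_+\|_1\text{ is negligible},\qquad
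\E\sum_{|\tau|=J}\iota_\tau(f)\le(BN^{-\kappa/4})^J\ \text{ for each fixed }J,
\end{equation}
and then improve them.

\step{Step 1: \eqref{eq:weak} at the first scale.}
Here $|W|\lesssim1$, and the second statement follows from Proposition~\ref{prop:marg}(c). For the first, apply \eqref{eq:taylor} to $f$. By Proposition~\ref{prop:marg}(a), the terms with $1\le j<J$ are w.o.p.\ uniformly $o(1)$. By part (c), the last term has expected $L^1$ norm at most $CN^{-J/6}$. Since $J$ is arbitrary, the claim follows.

\step{Step 2: \eqref{eq:weak} at a later scale.}
Put $b=B/M$. By \eqref{eq:reduce} and (B) at scale $b$, the sum in \eqref{eq:weak} is at most $(CM)^{2J}(bN^{-\kappa/2})^J$. This proves the second statement.

For the first, let $g=f_{b,W}$ and $\vartheta=N^{-\kappa/4}$. For a union $W_0$ of two $b$-blocks of $W$, let $Q_{W_0}$ average over the rearrangements of $\wW_0$. The functional $h\mapsto\|(|h-Q_{W_0}h|-\vartheta Q_{W_0}h)_+\|_1$ is convex and homogeneous. So by (A) at scale $b$, its expected value at $g$ is negligible. Let $Q$ be the average of the $O(M^2)$ operators $Q_{W_0}$. Up to errors of negligible expected $L^1$ norm, we obtain
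\[
(1-\vartheta)Qg\le g\le(1+\vartheta)Qg,\qquad\text{hence}\qquad(1-\vartheta)^kQ^kg\le g\le(1+\vartheta)^kQ^kg
\]
for $k=M^3$. Note that $k\vartheta=o(1)$.

The chain $Q$ mixes quickly by path coupling \cite{BuDy97}. Two arrangements that differ by a transposition can be merged whenever $\wW_0$ contains both discrepancies, which has probability at least $cM^{-2}$. Otherwise we apply the same rearrangement to both, and they still differ by a transposition. Thus $\|Q^kg-1\|_1\le2N(1-cM^{-2})^k$, which is negligible. So the first statement of \eqref{eq:weak} holds for $g$. It passes to $f$, which is a conditional expectation of $g$.

\step{Step 3: Improvement.}
Let $f'$ be $f$ truncated to $[\frac12,\frac32]$. By \eqref{eq:weak}, $\E\|f-f'\|_1$ is negligible. Consequently Proposition~\ref{prop:marg}(a,b) also holds for $f'$, and $\iota_\tau(f)$ is comparable to $\|\nabla_\tau f'\|_2^2$ up to an error of negligible expectation.

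Apply \eqref{eq:taylor} to $f'$. For any fixed $J$ and $r$, the terms with $1\le j<J$ have total $L^r$ norm at most $N^{-\kappa/3}$ w.o.p. By \eqref{eq:weak}, the last term has expected squared $L^2$ norm $O(N^{-\kappa J/4})$. Take $J$ and $r$ large and use Markov's inequality. We find that $\{|f'-1|>N^{-\kappa/4}\}$ has negligible expected measure, which proves (A).

Finally, iterating \eqref{eq:poinc} and using \eqref{eq:weak} gives
\[
\E\sum_{|\tau|=j}\iota_\tau(f)\le C\sum_{i=j}^{J-1}B^{j-i}\,\E\sum_{|\tau|=i}\|m_\tau(f')\|_2^2+CB^jN^{-\kappa J/4}.
\]
For large $J$, Proposition~\ref{prop:marg}(a) now yields (B). Using part (b) for the term $i=1$ yields (C).
\end{proof}

\section{Upper Bounding the Weight of Inserted Cards}\label{sec:insert}

\subsection{Preparation}

Fix $R$, and remove $R$ cards with given labels. The other $n=N-R$ cards form the \emph{environment}. Their strings are equivalent to a sequence of $t$ patterns of length $n$. In this section these patterns are independent with law \eqref{eq:law}.

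The removed cards occupy \emph{slots} $Z=\{0,\dots,n\}$, where slot $z$ follows the $z$-th card of the environment. We regard $Z$ as a cycle and call its cyclic intervals \emph{arcs}. In a step with pattern $\beta$, a card in slot $z$ with bit $b$ moves to slot $\varphi_b(z)$, where
\[
\varphi_0(z)=\#\{i\le z:\beta_i=0\},\qquad\varphi_1(z)=n-\#\{i>z:\beta_i=1\}.
\]
By \eqref{eq:law}, the probability of all $N$ strings equals the probability of the environment times a \emph{weight}. The weight is a product over steps and occupied slots. If slot $z$ holds $k$ cards with signs $s_1,\dots,s_k$, in order, it contributes
\[
2^{-k}\,\frac{(1+\rho\sigma_zs_1)(1+\rho s_1s_2)\cdots(1+\rho s_k\sigma_{z+1})}{1+\rho\sigma_z\sigma_{z+1}},\qquad\text{with }\sigma_0=\sigma_{n+1}=0.
\]
For $k=1$ write this as $\frac12(1+\chi(z,b))$. Directly from \eqref{eq:law}, $\E\chi(z,b)=0$. In general we write the contribution as the product of the $k$ one-card factors and an \emph{interaction factor}, which equals $1$ when $k=1$.

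Since $|\rho|\le\gamma/100$, each card's product of factors $1+\chi$ lies in $[\Gamma^{-1},\Gamma]$. Likewise, the product of the interaction factors and $2^{Rt}$ times the weight both lie in $[\Gamma^{-R},\Gamma^R]$.

Let $x_1,\dots,x_R$ be the removed labels, and let $I_1,\dots,I_R$ be intervals of slots with $\max I_i\le\min I_{i+1}$. Let $w(x;I)$ be the total weight of the strings for which each $x_i$ ends in $I_i$ and the cards end in the order $x_1,\dots,x_R$. Given a perfect matching of $[R]$, let $\nabla w(x;I)$ be the alternating sum of $w$ over exchanges of matched labels. The goal of this section is the following bound.

\begin{proposition}\label{prop:insert}
Put $\Phi(\ell)=(\eta/\ell+1/N)^{1/2}$. W.o.p., for all labels, intervals and matchings,
\[
|\nabla w(x;I)|\le\Gamma^{O(R)}\prod_{i=1}^R\frac{|I_i|}N\prod_{\{i,l\}\text{ matched}}\big(\Phi(|I_i|)+\Phi(|I_l|)\big).
\]
If $R=2$ and $x_1,x_2$ have cyclic distance greater than $N^{1/2}$, then $1/N$ can be replaced by $N^{-11/10}$ in the definition of $\Phi$.
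\end{proposition}

For step $s$, define kernels on $Z$ by
\[
G_s(z,\cdot)=\tfrac12\sum_b\delta_{\varphi_b(z)},\qquad A_s(z,\cdot)=\tfrac12\sum_b(1+\chi(z,b))\delta_{\varphi_b(z)}.
\]
Put $G_{s,u}=G_{s+1}\cdots G_u$ and $K_{s,u}=A_{s+1}\cdots A_u$. Let $\nu_0$ be the uniform distribution on $Z$, and $\nu_s=\nu_0G_{0,s}$.

\begin{lemma}\label{lem:arc}
Suppose all patterns are typical. For $s\le u$ and an arc $I$, we have $G_{s,u}1_I=2^{s-u}(k+1_{I'})$ for an integer $k\geq0$ and a possibly empty arc $I'$. The length $\ell=k|Z|+|I'|$ satisfies $\ell\le\Gamma2^{u-s}|I|$. If $|I|\ge\log^6N$, then also $\ell\ge2^{u-s-1}|I|$.
\end{lemma}

\begin{proof}
Order $\{0,1\}\times Z$ lexicographically and regard it as a double cover of $Z$. The map $(b,z)\mapsto\varphi_b(z)$ is monotone, so arcs pull back to arcs, while constants pull back to constants. This gives the stated form. By typicality, one step changes $\ell$ to $2\ell+O(\sqrt\ell\log^2N)$. If $|I|\ge\log^6N$, the relative errors sum to $o(1)$. A shorter arc can first be enlarged to this length.
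\end{proof}

In particular, w.o.p.\ $K_{s,u}1_I$ is supported on an arc of length $\lesssim2^{u-s}|I|$, and
\begin{gather}
K_{s,u}(z,I)\lesssim G_{s,u}(z,I)\lesssim2^{s-u}+\frac{|I|}N,\qquad\sum_zG_{s,u}(z,I)\lesssim|I|,\qquad\nu_u(I)\lesssim\frac{|I|}N,\label{eq:triv}\\
G_{0,t}(z,I)\ge\frac{|I|}{4N}\qquad\text{if }|I|\ge\log^6N.\label{eq:Glow}
\end{gather}

\subsection{Square-Root Cancellation for One Card}

The factors $\chi$ are correlated with the maps $\varphi_b$. The next lemma shows that they nevertheless cancel like independent signs. Here and below $J$ denotes an arc, and norms of vectors on $Z$ refer to counting measure.

\begin{lemma}\label{lem:onestep}
Let $\mu$ and $\psi$ be vectors on $Z$ that are jointly independent of step $s$, with $\psi$ supported on an arc of length $\ell$. Then w.o.p.
\[
|\mu(A_s-G_s)\psi|\le\Gamma\|\psi\|_\infty\max_{|J|\le\ell}\|\mu1_J\|_2.
\]
\end{lemma}

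\begin{proof}
The expression to be bounded is $\frac12\sum_{z,b}\mu(z)\chi(z,b)\psi(\varphi_b(z))$. Reversing the pattern and exchanging $0$ with $1$ interchanges the two values of $b$, so consider $b=0$. We may discard boundedly many slots, and assume that $\psi$ is supported on an ordinary interval. Reveal the pattern from the top until $\varphi_0$ first reaches that interval. For a typical pattern, only the next $\ell\log^3N$ slots contribute.

By the strong Markov property, it suffices to prove the following. Start the chain from any $\beta_0$, let $S_k$ count the zeros among $\beta_1,\dots,\beta_k$, and put $\chi_k=\chi(k,0)$. If $|\psi|\le1$, then w.o.p.
\begin{equation}\label{eq:sumchi}
\Big|\sum_{1\le k\le N}\mu_k\chi_k\psi(S_k)\Big|\le\|\mu\|_2\log^3N.
\end{equation}
Put $g_k(a,y)=\E[\chi_k\psi(y+S_k)\mid\beta_0=a]$. We claim that
\begin{equation}\label{eq:gk}
|g_k(a,y)|\le Ck^{-1/2},\qquad|g_k(a,y)-g_k(a',y')|\le C/k\quad\text{if }|y-y'|\le1.
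\end{equation}

To see this, generate the chain by making each bit a fresh fair coin with probability $1-|\rho|$. Otherwise the bit copies or flips its predecessor, according to the sign of $\rho$. Condition on the set of fresh indices in $[k]$, which is empty only with probability $|\rho|^k$. It cuts $[k]$ into an initial piece, middle pieces and a last piece, and these are independent. Accordingly write $S_k=h_0(a)+H+h_1$. The variable $\chi_k$ is independent of $H$. It has conditional mean zero because $\beta_k$ is uniform. With $\tilde\psi(y)=\E\psi(y+H)$, the conditional value of $g_k$ is therefore
\[
\E\big[\chi_k\big(\tilde\psi(y+h_0(a)+h_1)-\tilde\psi(y+h_0(a))\big)\big].
\]
Except with probability $O(e^{-ck})$, at least $k/4$ middle pieces have length one. Then $H$ has an independent $\mathrm{Bin}(\lfloor k/4\rfloor,\frac12)$ summand. So the first and second differences of $\tilde\psi$ are $O(k^{-1/2})$ and $O(k^{-1})$. The lengths of the initial and last pieces have geometric tails, and \eqref{eq:gk} follows.

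By \eqref{eq:gk}, the sum in \eqref{eq:sumchi} has mean $O(\|\mu\|_2\sqrt{\log N})$, and revealing $\beta_i$ changes its conditional mean by at most $C\sum_{k\ge i-1}|\mu_k|/(k-i+2)$. By Young's inequality, the squares of these bounds sum to $O(\|\mu\|_2^2\log^2N)$. Azuma's inequality completes the proof.
\end{proof}

Set $t_0=\lfloor L\rfloor$ and
\[
q_h(\ell)=2^{-h}+(2^{-h}\ell/N)^{1/2},\qquad\text{so that}\qquad2^{-i}q_h(2^i\ell)=q_{h+i}(\ell).
\]
Call a signed measure $\mu$ on $Z$ \emph{$h$-flat} if $|\mu(J)|\lesssim q_h(|J|)$ for all arcs $J$. Call it \emph{$h$-spread} if $\|\mu1_J\|_2\lesssim q_h(|J|)$ for all arcs $J$. For a measure $\mu$ at time $s$, write $\mu^\circ=\mu-\mu(Z)\nu_s$. Lemma~\ref{lem:arc} and \eqref{eq:triv} give three facts.
\begin{enumerate}
\item[(i)] If $\mu$ has mass zero and is $h$-flat, then $\mu G_{s,u}$ is $(h+u-s)$-flat.
\item[(ii)] If $h\ge t_0$ and $|\mu(z)|\lesssim q_h(1)$ for all $z$, then $\mu$ is $h$-spread.
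\item[(iii)] If $u-s\le t_0$ and $|\mu|\lesssim G_{s,u}(z,\cdot)+\nu_u$, then $\mu$ is $(u-s)$-spread.
\end{enumerate}
For (iii), bound $\|\mu1_J\|_2^2$ by the largest entry times the mass of $|\mu|$ on $J$.

\begin{lemma}\label{lem:duhamel}
Let $\mu$ be determined by the first $s$ steps, and let $u\ge s$. The following implications hold w.o.p.
\begin{enumerate}
\item[(a)] Suppose $\mu^\circ$ is $h$-flat and $\mu K_{s,v}$ is $(h+v-s)$-spread for $s\le v<u$. Then $(\mu K_{s,u})^\circ$ is $(h+u-s)$-flat.
\item[(b)] Suppose $\mu$ has mass zero and is $h$-flat, and $\mu G_{s,v}$ is $(h+v-s)$-spread for $s\le v<u$. Then for all arcs $I$,
\[
|\mu K_{s,u}(I)|\lesssim q_{h+u-s}(|I|)+2^{-h/2}|I|/N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $r_v=\mu K_{s,v-1}(A_v-G_v)$. Centering commutes with the kernels $G$, so
\[
(\mu K_{s,u})^\circ=\mu^\circ G_{s,u}+\sum_{s<v\le u}r_v^\circ G_{v,u}.
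\]
Lemma~\ref{lem:onestep} with $\psi=1_J$ shows that each $r_v$ is $(h+v-s)$-flat. So is $r_v^\circ$, since $q_{h'}(N)|J|/N\le q_{h'}(|J|)$ for every $h'$. Now apply (i).

For (b), expand in the other order:
\[
\mu K_{s,u}1_I=\mu G_{s,u}1_I+\sum_{s<v\le u}\mu G_{s,v-1}(A_v-G_v)K_{v,u}1_I.
\]
The first term is handled by (i). In the $v$-th summand, the factors on the two sides of $A_v-G_v$ are independent of step $v$. Lemma~\ref{lem:onestep} and \eqref{eq:triv} bound this summand by
\[
\Gamma^{O(1)}\big(2^{v-u}+|I|/N\big)\,q_{h+v-s}\big(\min(N,2^{u-v}|I|)\big).
\]
This is $\lesssim q_{h+u-s}(|I|)$ if $2^{u-v}|I|\le N$, and $\lesssim2^{-h/2}|I|/N$ otherwise.
\end{proof}

Let $\Pi(z,\cdot)=\nu_{t_0}$. For $s\le t_0\le u$ define $\wK_{s,u}=K_{s,t_0}(\Id-\Pi)K_{t_0,u}$.

\begin{lemma}\label{lem:onecard}
W.o.p.\ the following hold for all slots $z$ and arcs $I$.
\begin{enumerate}
\item[(a)] For $s\le t_0\le u\le t$,
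\[
\wK_{s,u}(z,I)^2\lesssim\big(2^{s-u}+2^{s-t_0}|I|/N\big)\big(G_{s,u}(z,I)+|I|/N\big).
\]
\item[(b)] There are numbers $a(z)$ and $a'(I)$, with $|a(z)|\lesssim1$ and $|a'(I)|\lesssim|I|/N$, such that
\[
|K_{0,t}(z,I)-a(z)a'(I)|\lesssim\frac{|I|}N\big(\eta/|I|+N^{-11/10}\big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $2^{u-s}|I|\le N$, use \eqref{eq:triv} and the trivial bound $|\wK_{s,u}(z,I)|\lesssim G_{s,u}(z,I)+|I|/N$. Otherwise put $d=(\delta_zK_{s,t_0})^\circ$. By (iii) and Lemma~\ref{lem:duhamel}(a), $d$ is $(t_0-s)$-flat. The measure $dG_{t_0,v}$ is $(v-s)$-spread, by (iii) if $v-s\le t_0$ and by (i) and (ii) otherwise. So Lemma~\ref{lem:duhamel}(b) gives
\begin{equation}\label{eq:dK}
|\wK_{s,u}(z,I)|=|dK_{t_0,u}(I)|\lesssim q_{u-s}(|I|)+2^{(s-t_0)/2}|I|/N.
\end{equation}
This holds for every $I$, and it implies the claim when $2^{u-s}|I|>N$.

(b) Take $s=0$ above, and center a second time at $t_1=t_0+\lceil L/10\rceil$. Write
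\[
\delta_zK_{0,t_0}=m\nu_{t_0}+d,\qquad dK_{t_0,t_1}=m'\nu_{t_1}+d',\qquad\nu_{t_0}K_{t_0,t_1}=m''\nu_{t_1}+d'',
\]
where $d,d',d''$ have mass zero. Then $m,m''\in[\Gamma^{-1},\Gamma]$, and $|m'|\lesssim N^{-1/2}$ by \eqref{eq:dK}.

For $t_0\le v\le t_1$, both $dK_{t_0,v}$ and $N^{-1/20}\nu_{t_0}K_{t_0,v}$ have entries $\lesssim q_v(1)$, by \eqref{eq:dK} and \eqref{eq:triv} respectively. By (ii) and Lemma~\ref{lem:duhamel}(a), $d'$ and $N^{-1/20}d''$ are $t_1$-flat. Hence so is $e=d'-m'd''/m''$. Finally
\[
K_{0,t}(z,I)=(m+m'/m'')\,\nu_{t_0}K_{t_0,t}(I)+eK_{t_1,t}(I).
\]
By (i), (ii) and Lemma~\ref{lem:duhamel}(b), the last term is $\lesssim q_t(|I|)+N^{-11/20}|I|/N$ in absolute value. Since $q_t(|I|)\le2(|I|/N)(\eta/|I|)^{1/2}$, this proves (b).
\end{proof}

\subsection{Several Cards}

We now prove Proposition~\ref{prop:insert}. Antisymmetry will let us insert $\Id-\Pi$ into the path of one card from each matched pair. We expand the interactions so that this card moves freely around time $t_0$, up to its nearest meetings with other cards. Each meeting is then handled by Cauchy--Schwarz.

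\begin{proof}[Proof of Proposition~\ref{prop:insert}]
We work on the event of Lemmas~\ref{lem:arc} and~\ref{lem:onecard}. Call the card tested against $I_i$ card $i$. Two cards \emph{meet} at a given time if their slots are within cyclic distance $2\Gamma$. By Lemma~\ref{lem:arc}, cards that share a slot at time $v+1$ meet at time $v$.

\step{Step 1: Late interactions.}
For $u\in\{t_0-1,\dots,t+1\}^R$, declare card $i$ \emph{active} at time $v\in[t_0,t]$ if $u_i\le v$. Active cards carry an order within each slot. It starts as the true order at time $t_0$ and evolves as in the shuffle, with one exception: at time $v$, any slot containing a card with $u_i=v$ is re-sorted by index.

Let $\Theta(u)$ be the product, over $t_0\le v<t$, of the interaction factors in step $v+1$ among the cards active at time $v$. We include in $\Theta(u)$ the indicator that at time $t$ the active cards in each slot are in index order. Because $\max I_i\le\min I_{i+1}$, the true late interactions and the order requirement are together given by $\Theta(t_0-1,\dots,t_0-1)$.

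Put $\partial_i\Theta(u)=\Theta(u)-\Theta(u+\mathbf e_i)$ for $u_i\le t$, and $\partial_i\Theta(u)=\Theta(u)$ for $u_i=t+1$. Telescoping gives
\[
\Theta(t_0-1,\dots,t_0-1)=\sum_u\partial_1\cdots\partial_R\Theta(u).
\]
Each term is at most $(2\Gamma)^R$ in absolute value, and has two further properties.
\begin{itemize}
\item It depends on card $i$ only through its slot at time $\max(u_i,t_0)$ and its later bits, and not at all if $u_i=t+1$. It uses the order at time $t_0$ only among cards with $u_i=t_0-1$.
\item If $u_i\le t$, it vanishes unless card $i$ meets another active card at time $v=\max(u_i,t_0)$.
\end{itemize}
For the second property, suppose there is no such meeting, and delay the activation of $i$ by one. No interaction factor changes. At time $v+1$, card $i$ can share its slot only with newly activated cards, and that slot is sorted by index in both cases. So $\partial_i\Theta=0$, and this remains true if other cards are also delayed. From now on we fix $u$.

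\step{Step 2: Antisymmetry.}
If a matched pair contains a card with $u_i\le t_0$, call one such card \emph{pinned}. It has a meeting at time $t_0$.

Otherwise, the term depends on the past of the two cards only through their slots at time $t_0$. The alternating sum of the weights up to time $t_0$ is antisymmetric in these two slots, so it is annihilated by $\Pi\otimes\Pi$. At time $t_0$ we may therefore insert
\[
(\Id-\Pi)\otimes\Id+\Pi\otimes(\Id-\Pi)
\]
into the paths of this pair. Expand these sums, and call a card \emph{marked} if it receives $\Id-\Pi$. Every pair now contains one pinned or marked card. We make no further use of antisymmetry, and bound each assignment of labels separately.

\step{Step 3: Early interactions.}
Telescope the interaction factors up to time $t_0$ in the same way, now letting each marked card $i$ take part only in steps $1,\dots,e_i$, where $0\le e_i\le t_0$. Each resulting term is at most $(2\Gamma)^R$ in absolute value. It depends on a marked card only through its path up to time $e_i$. If $e_i\ge1$, it vanishes unless at time $e_i-1$ that card meets another card taking part in step $e_i$.

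We can now sum over the bits of each marked card between times $e_i$ and $\min(u_i,t)$. This produces $\wK_{e_i,u_i}(z,z')$ if $u_i\le t$, and $\wK_{e_i,t}(z,I_i)$ if $u_i=t+1$.

\step{Step 4: Cauchy--Schwarz.}
Take absolute values, and bound the interaction terms by $\Gamma^{O(R)}$ times the indicator of the required meetings. There are at most $2R$ such meetings. Fix the partner and the difference of slots in each. The number of choices made so far is $\Gamma^{O(R)}$.

What remains is a sum of $\prod_iF_i$ over the locations of the meetings. Here $F_i\ge0$ is the path sum of card $i$, as a function of the locations of the meetings that involve it. Each location occurs in at least two of the $F_i$. Applying Cauchy--Schwarz one variable at a time, as in \cite{Fin92}, bounds the sum by $\prod_i\|F_i\|_2$. Summing out a variable can only increase $\|F_i\|_2$, so we may ignore any meetings we wish.

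Write $I=I_i$, and let $x$ be the initial slot of card $i$. If the card is not marked, \eqref{eq:triv} gives $\|F_i\|_2\lesssim|I|/N$. If in addition it has a meeting at time $v$, then \eqref{eq:triv} gives, whether or not the card received $\Pi$,
\begin{equation}\label{eq:meet}
\|F_i\|_2^2\lesssim\big(2^{-v}+1/N\big)\big(2^{v-t}+|I|/N\big)|I|/N.
\end{equation}
For a pinned card we take $v=t_0$ and obtain $\|F_i\|_2\lesssim\Phi(|I|)|I|/N$.

Now let card $i$ be marked, with $e=e_i\ge1$ and $v=u_i\le t$. Keeping its meetings at times $e-1$ and $v$, we have
\[
F_i(z,z')=K_{0,e-1}(x,z)\,(A_e|\wK_{e,v}|)(z,z')\,K_{v,t}(z',I).
\]
Since $v\le2t_0$, Lemma~\ref{lem:onecard}(a) gives $\wK_{e,v}^2\lesssim2^{e-v}(G_{e,v}+1/N)$ entrywise. Together with \eqref{eq:triv}, this yields
\[
F_i(z,z')^2\lesssim2^{-v}\big(2^{v-t}+|I|/N\big)\,G_{0,e-1}(x,z)\big(G_{e-1,v}(z,z')+1/N\big)G_{v,t}(z',I).
\]
Summing over $z,z'$ and using $v\ge t_0$, we get
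\[
\|F_i\|_2^2\lesssim\big(2^{-t}+|I|/N^2\big)|I|/N=\big(\Phi(|I|)|I|/N\big)^2.
\]
If $e=0$, the first variable is absent and the same computation applies. If $u_i=t+1$, we apply Lemma~\ref{lem:onecard}(a) to $I$ itself and obtain $2^{-e}(2^{e-t}+2^{e-t_0}|I|/N)|I|/N$, which is the same bound. This proves the first assertion.

\step{Step 5: Two distant labels.}
Let $R=2$. If $\min(|I_1|,|I_2|)<N^{1/3}$, the term $\eta/\ell$ for the shorter interval already exceeds $1/N$, and there is nothing to prove. So assume both lengths are at least $N^{1/3}$.

The terms with no required meeting add up to the $2\times2$ determinant of $K_{0,t}$ formed from the two initial slots and the two intervals. Lemma~\ref{lem:onecard}(b) bounds it as required.

In every other term the two cards meet at some time $v$. By Lemma~\ref{lem:arc}, the distance between their labels forces $v\ge L/3$. Relative to $|I|/N$, the pinned or marked card contributes $\Phi\lesssim N^{-5/12}$, and by \eqref{eq:meet} the other contributes $\lesssim N^{-1/6}$. The product is $\lesssim N^{-11/20}$.
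\end{proof}

\section{Proof of Proposition~\ref{prop:marg}}\label{sec:marg}

It remains to show that the last step spreads a bounded number of cards over intervals, so that Proposition~\ref{prop:insert} applies with $|I_i|$ typically of order $\sqrt B$.

\subsection{Smoothing by the Last Shuffle}

\begin{lemma}\label{lem:smooth}
Fix $R$, and let $W$ be a $B$-window. Given $\cD_B$ and distinct $y_1,\dots,y_R\in\wW$, consider the ranks that the last step sends to these positions. Their conditional law is a mixture of uniform laws on products $I_1\times\dots\times I_R$ of disjoint intervals, each contained in a $B$-block. The mixtures can be chosen so that w.o.p., for every $U\subseteq[R]$,
\begin{equation}\label{eq:smooth}
\sum_{y_1,\dots,y_R}\E\Big[\prod_{i\in U}|I_i|^{-1}\,\Big|\,\cD_B\Big]\le\Gamma B^{R-|U|/2}.
\end{equation}
\end{lemma}

\begin{proof}
Whenever a block contains two or more of the ranks in question, reveal the data of its sub-blocks at the next dyadic scale. These data show which sub-block holds each rank. We end with disjoint \emph{boxes}, each holding one rank. By \eqref{eq:law}, the patterns in the boxes are conditionally independent, and uniform subject to their data. In each box, the run lengths of the zeros and of the ones are therefore independent uniform compositions.

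Suppose that $y_i$ corresponds to a zero; the other case is symmetric. Condition also on the zero-run lengths in its box. The rank is then a constant plus the sum $H$ of the first $h$ parts of a uniform composition of $n_1$ into $r$ parts. Here $n_1$ and $r$ are the numbers of ones and of one-runs in the box. For $0<h<r$,
\[
\PP[H=a]\propto\binom{a-1}{h-1}\binom{n_1-a-1}{r-h-1},\qquad\Var H=\frac{h(r-h)n_1(n_1-r)}{r^2(r+1)},
\]
and otherwise $H$ is constant. This law is log-concave, hence a mixture of uniform laws on intervals $I_i$. In that mixture, $\E|I_i|^{-1}$ equals the largest atom $\pi(y_i)$. The largest atom of a log-concave law on $\mathbb Z$ is at most $C(1+\Var H)^{-1/2}$ \cite{BMM22}.

Assume that the last pattern is typical. In a box of scale $b\ge\log^6N$ we then have $n_1-r\ge cb$, so $\Var H\ge c\min(h,r-h)$. Each value of $h$ occurs for $O(\log^2N)$ zeros. Hence $\pi$ sums to at most $\plog\sqrt b$ over the box. For smaller boxes this bound is trivial. For $i\notin U$ we simply count at most $2b\le2\sqrt{Bb}$ choices of $y_i$. It remains to show that
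\begin{equation}\label{eq:boxes}
\sum\prod_{i=1}^R\sqrt{b_i}\le\plog B^{R/2},
\end{equation}
where the sum is over possible tuples of boxes and $b_i$ are their scales.

A box that is not a $B$-block has another box of the tuple inside its parent, of no larger scale. Draw an arrow to one such box, and fix the arrows and all scales; there are $\plog$ choices. Each box is determined up to $O(1)$ choices by the box it points to. A component of the arrow graph that contains a $B$-block thus has $O(1)$ placements. Any other component contains a cycle of at least two boxes of a common scale $b$. It has $O(B/b)$ placements, and those two boxes contribute $b$. In both cases a component of size $k$ contributes $O(B^{k/2})$. This proves \eqref{eq:boxes}.

Atypical patterns have negligible conditional probability w.o.p., so \eqref{eq:smooth} follows.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Proposition~\ref{prop:marg}]
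Put $R=2j$ and fix hidden labels $x_1,\dots,x_R$. Regard the other cards as the environment. Its true law has density at most $\Gamma^R$ with respect to the law used in Section~\ref{sec:insert}. Hence Proposition~\ref{prop:insert} and \eqref{eq:Glow} hold w.o.p., simultaneously for all choices of labels. W.o.p.\ they also hold with all but negligible conditional probability given $\cF_{B,W}$.

Condition on $\cF_{B,W}$ and on the environment. The strings of the $R$ cards then have law proportional to their weight, restricted to the event $\mathcal E$ that the unhidden cards have their recorded ranks. Each maximal interval of $W$ corresponds to an interval of at least $B-R$ slots, and $\mathcal E$ prescribes how many of the $R$ cards land in each of these. By \eqref{eq:Glow}, the weight of $\mathcal E$ is at least $\Gamma^{-O(R)}(B/N)^R$.

Let $\tau$ be a $j$-swap, with positions $y_1,\dots,y_R$. Given $\cD_B$, the last step is independent of all the strings, so Lemma~\ref{lem:smooth} applies. Consider one product $I_1\times\dots\times I_R$ in the mixture, indexed in increasing order. The event that each $x_i$ has rank in $I_i$ is either disjoint from $\mathcal E$ or contained in it, and which case occurs does not depend on the order of the labels. In the second case its weight is $w(x;I')$ for the slot intervals $I_i'=I_i-i$, which satisfy $\max I_i'\le\min I_{i+1}'$.

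Now $m_\tau(f)(x)$ equals $|W|(|W|-1)\cdots(|W|-R+1)$ times the alternating sum of the conditional probabilities of seeing the labels $x$ at the positions $y$. Apply Proposition~\ref{prop:insert}, divide by the weight of $\mathcal E$, and average over the environment. Up to a negligible error, w.o.p.
\begin{equation}\label{eq:mtau}
|m_\tau(f)(x)|\le\Gamma^{O(R)}\,\E\Big[\prod_{\{i,l\}\text{ matched}}\big(\Phi(|I_i|)+\Phi(|I_l|)\big)\,\Big|\,\cD_B\Big].
\end{equation}
Square, use Jensen's inequality, and sum over $\tau$. By \eqref{eq:smooth},
\[
\sum_{|\tau|=j}\|m_\tau(f)\|_\infty^2\le\Gamma^{O(j)}B^{2j}\big(\eta/\sqrt B+1/N\big)^j,
\]
which is (a).

For (b), if $B\ge N^{9/10}$ then at most a fraction $N^{-1/3}$ of the pairs of hidden labels are within cyclic distance $N^{1/2}$. For these pairs we use \eqref{eq:mtau}. For all others we use its improved form, with $N^{-11/10}$ in place of $1/N$.

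For (c), convexity lets us reveal the whole last pattern, and the strings and ranks of all cards except those at the positions of $\tau$. These positions then correspond to fixed ranks, and so to single slots $I_1,\dots,I_R$. Given the last pattern, the expected $L^1$ norm of the difference equals $\sum_x\E|\nabla w(x;I)|$, where the expectation is that of Section~\ref{sec:insert}. By Proposition~\ref{prop:insert}, this is at most $\Gamma^{O(R)}\Phi(1)^j\le N^{-j/5}$. There are at most $|W|^{2j}$ swaps.
\end{proof}

\section{Proof of the Mixing Time Lower Bound}\label{sec:LB}

Take $\rho_0$ small enough that $\alpha\in[0.9,1.1]$. Since $d_N$ is nonincreasing, we may assume $\varepsilon\le\frac1{20}$. Set
\[
T=\lfloor(\underline C_p-\varepsilon)L\rfloor,\qquad k=\lfloor0.9L\rfloor,\qquad s=T-k,\qquad\omega_0=2\pi2^s/N.
\]
Then $2^s\le N^{0.7}$ and $\omega_0\le N^{-0.3}$ for large $N$.

\subsection{Preparation and Proof Idea}

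Regard positions modulo $N$. Let $g_v(z)=e^{2\pi\mathrm ix/N}$, where $x$ is the label in position $z$ after $v$ steps. For a probability vector $u$ on $\{1,2,\dots\}$, put
\[
Q_v(u)=\sum_{z=1}^N\sum_{d\ge1}u(d)\,g_v(z+d)\overline{g_v(z)}.
\]
Our test statistic is $Q_T(\delta_1)$. For a uniform deck its second moment is $O(N)$, since each off-diagonal term has expectation $O(N^{-2})$. We show that after $T$ steps it is much larger than $\sqrt N$. We undo the last $k$ steps using a branching process, and evaluate the result at time $s$, when $g_s$ is nearly a pure wave of frequency $\omega_0$.

Extend each pattern by $\beta_{z+N}=1-\beta_z$. Let $z^{(d)}$ be the $d$-th index after $z$ with the same bit as $z$. After the step, the card from position $z^{(d)}$ lies $d$ places after the card from position $z$, cyclically. Hence
\begin{equation}\label{eq:Qstep}
Q_{v+1}(u)=\sum_{z=1}^N\sum_{d\ge1}u(d)\,g_v(z^{(d)})\overline{g_v(z)}.
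\end{equation}
In the bit chain, the return times to a given bit are independent. They have mean $2$ and generating function
\[
\lambda(\zeta)=\zeta\,\frac{1-p-\rho\zeta}{1-(1-p)\zeta}.
\]
Let $(D_i)$ be the Galton--Watson process with this offspring law and $D_0=1$. Let $u_i$ be the law of $D_i$, and $\hat u_i(\omega)=\E e^{\mathrm i\omega D_i}$. We use the standard facts that $\Var D_i\ge c4^i$ for $i\ge1$, and that $\E e^{cD_i/2^i}\le2$.

\begin{lemma}\label{lem:GW}
If $2^{-i}\le|\omega|\le\pi$, then
\[
c(2^i|\omega|)^{-\alpha}\le|\hat u_i(\omega)|\le C(2^i|\omega|)^{-\alpha},\qquad|\hat u_i'(\omega)|\le C|\hat u_i(\omega)|/|\omega|.
\]
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Put $\zeta_i=\hat u_i(\omega)$, so that $\zeta_{i+1}=\lambda(\zeta_i)$. Let $i_0\ge1$ be least with $2^{i_0}|\omega|\ge c_0$, for a small constant $c_0$. We claim $c\le|\zeta_{i_0}|\le1-c$. For $i_0=1$ this follows from the formula for $\lambda$. Otherwise it follows from a Taylor expansion and the moment bounds above. Also $|\zeta_{i_0}'|\le2^{i_0}\le C/|\omega|$.

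Since $|\lambda(\zeta)|\le\lambda(|\zeta|)$, the later iterates decay geometrically. On the unit disc we have $|\lambda(\zeta)/\zeta|\ge c$, $\lambda(\zeta)/\zeta=(1-p)(1+O(|\zeta|))$, and $\zeta\lambda'(\zeta)/\lambda(\zeta)=1+O(|\zeta|)$. Multiplying these estimates along the orbit proves both claims, because $1-p=2^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:undo}
W.o.p., $|Q_T(\delta_1)-Q_s(u_k)|\le\sqrt N\plog$.
\end{lemma}

\begin{proof}
It suffices to compare $Q_{v+1}(u_i)$ with $Q_v(u_{i+1})$ for $i<k$, given the deck at time $v$. We may discard the values $d>2^i\log^2N$, which have negligible mass.

Change one bit in \eqref{eq:Qstep}. The terms having that index as an endpoint contribute $O(1)$ in total. For each $d$, at most $O(d)$ terms straddle it, and in each of them $d$ changes by at most one. So the sum changes by at most
\[
C+C\sum_{d\le2^i\log^2N}d\,|u_i(d+1)-u_i(d)|.
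\]
By Lemma~\ref{lem:GW} and the bound $|\hat u_i'|\le2^i$, the derivative of $(e^{-\mathrm i\omega}-1)\hat u_i(\omega)$ is at most $C\min(1,(2^i|\omega|)^{-\alpha})$ in absolute value. Parseval's identity gives $\sum_dd^2|u_i(d+1)-u_i(d)|^2\le C2^{-i}$. By Cauchy--Schwarz, one bit changes the sum by $O(\log N)$. Thus \eqref{eq:azuma} shows that $Q_{v+1}(u_i)$ is w.o.p.\ within $\sqrt N\plog$ of its conditional mean.

If the extended pattern were a Markov chain, that mean would be $Q_v(u_{i+1})$. W.o.p.\ all the relevant $z^{(d)}$ are within $N/4$ of $z$. So the terms with $z\le N/2$ do not see the extension, and the others see only the bits in $(N/2,5N/4]$. Those bits can be coupled with a genuine Markov chain so that $O(1)$ of them differ in expectation. This changes the mean by $O(\log N)$.
\end{proof}

\subsection{Lower Bounding the Statistic}

Write $g_s(z)=\sum_\omega\hat g(\omega)e^{\mathrm i\omega z}$, where $\omega$ ranges over the multiples of $2\pi/N$ in $(-\pi,\pi]$. Then $\varrho(\omega)=|\hat g(\omega)|^2$ is a probability measure, and
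\begin{equation}\label{eq:spec}
Q_s(u_k)=N\sum_\omega\hat u_k(\omega)\varrho(\omega).
\end{equation}

\begin{lemma}\label{lem:spec}
Fix $\vartheta\in(0,\frac12)$. W.o.p., for all $1\le\ell\le N$,
\[
\varrho\big(|\omega-\omega_0|>\vartheta\omega_0\big)\le\omega_0\plog,\qquad\varrho\big(|\omega|\le1/\ell\big)\le\big(\ell^{-1}+(\omega_0\ell)^{-2}\big)\plog.
\]
\end{lemma}

\begin{proof}
For typical patterns, $z^{(d)}-z=2d+O(\sqrt d\log^2N)$. Iterate this as in Lemma~\ref{lem:arc}. Two cards at cyclic distance $d$ at time $s$ then have labels differing by $2^s(d+O(\sqrt d\log^6N))$ modulo $N$. Consequently
\[
\sum_\omega\varrho(\omega)|e^{\mathrm i(\omega-\omega_0)d}-1|^2=\frac1N\sum_z|g_s(z+d)-e^{\mathrm i\omega_0d}g_s(z)|^2\le\omega_0^2d\plog.
\]
Averaging over $1\le d\le C/(\vartheta\omega_0)$ gives the first bound.

The cards in an arc $J$ at time $v+1$ come from the zeros in an interval $J'$ of the extended pattern, of length $2|J|+O(\sqrt{|J|}\log^2N)$. By \eqref{eq:azuma}, w.o.p.\ for all arcs,
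\[
\sum_Jg_{v+1}=\frac12\sum_{J'}g_v+O\big(\sqrt{|J'|}\log N\big).
\]
Full periods contribute zero, so $J'$ may be reduced to an arc. Iterating gives $|\sum_Jg_s|\le N2^{-s}+\sqrt{|J|}\plog$. Now apply Parseval's identity to the moving average of $g_s$ over $\lfloor\ell\rfloor$ positions. This gives the second bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LB}]
Put $a=|\hat u_k(\omega_0)|$. By Lemma~\ref{lem:GW},
\[
a\ge c(2^T/N)^{-\alpha}\ge cN^{-1/2+\alpha\varepsilon}.
\]
The same lemma shows that $|\hat u_k(\omega)-\hat u_k(\omega_0)|\le a/2$ for $|\omega-\omega_0|\le\vartheta\omega_0$, if $\vartheta$ is a small constant. By Lemma~\ref{lem:spec}, these frequencies carry mass $1-o(1)$. The other frequencies with $|\omega|\ge\omega_0/2$ have $|\hat u_k(\omega)|\le Ca$, so they contribute $o(a)$ to the sum in \eqref{eq:spec}.

Split the remaining frequencies into the dyadic ranges $\omega_0/(2r)<|\omega|\le\omega_0/r$ for $r=2,4,\dots,2^s$, including $\omega=0$ in the last. On such a range $|\hat u_k|\le Cr^\alpha a$. By Lemma~\ref{lem:spec}, its contribution is at most
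\[
a\,r^\alpha\min\big(\omega_0,\ \omega_0/r+r^{-2}\big)\plog\le a\big(\omega_0r^{\alpha-1}+\omega_0^{1-\alpha/2}\big)\plog\le aN^{-1/10}.
\]
Therefore $|Q_s(u_k)|\ge Na/3$ w.o.p. By Lemma~\ref{lem:undo}, $|Q_T(\delta_1)|\ge N^{1/2+\varepsilon/2}$ w.o.p. For a uniform deck this event has probability $O(N^{-\varepsilon})$, by Chebyshev's inequality. Hence $d_N(T)\to1$.
\end{proof}

\end{document}
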